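\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rk}[thm]{Remark}

\newcommand{\FI}{\mathrm{FI}}
\newcommand{\OI}{\mathrm{OI}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\Ib}{\mathbf{I}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bZ}{\mathbf{Z}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}

\title[Short proofs for minimal OI-resolutions]{Short Proofs for Minimal Resolutions over Polynomial OI-algebras}
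\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fieldsteel and Nagel extended the existence, uniqueness and splitting properties of graded minimal free resolutions to modules over polynomial $\OI$-algebras. We give a short proof of their theorem. When basis elements are ordered by the sum of their width and degree, a minimal endomorphism is strictly triangular, and the theorem follows by summing a finite geometric series. We also reprove their result that squarefree strongly stable and Ferrers $\OI$-ideals have width-wise minimal flat resolutions. Our construction involves no orientations or signs, and it applies to every module that has a $d$-linear resolution in each width.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Modules over the categories $\FI$ and $\OI$ allow one to treat a whole sequence of representations as a single object \cite{CEF, SS}. Nagel and R\"omer \cite{NR} let the coefficient ring vary along the sequence, and proved that finitely generated modules over noetherian polynomial $\OI$-algebras are noetherian. Such modules therefore have resolutions by free modules of finite rank.

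Fieldsteel and Nagel \cite{FN} defined what it means for one of these resolutions to be minimal. Their main theorem \cite[Theorem 3.10]{FN} says that a graded minimal free resolution splits off every graded resolution by free modules of finite rank, that it is unique, and that it exists when the algebra is noetherian. Morrow and Nagel \cite{MN} later showed how to compute it.

The proof in \cite{FN}, which is the only one for $\OI$-algebras that we know of, passes through four lemmas. These split off trivial complexes by changes of basis, compare minimal generating sets, build a surjective comparison map together with a compatible section, and recover a free module from its width-wise ranks. One could also adapt the classical theory of minimal resolutions and projective covers, due to Eilenberg \cite{Eil} and Bass \cite{Bass}; see \cite[Theorem 20.2]{Eis} and \cite{Kr}. That route requires identifying the radical of a module, proving Nakayama's lemma, and lifting isomorphisms from the quotient by the radical.

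In this paper we replace these steps by one observation: a minimal endomorphism of a free module is strictly triangular, and hence nilpotent. Arbitrary lifts can then be turned into a splitting by an explicit formula (see Lemma \ref{lem:lift}), and one induction gives both the splitting and the uniqueness (see Theorem \ref{thm:main}). The argument needs no Nakayama lemma, chain homotopy, change of basis or count of ranks. Its guiding principle is classical: an endomorphism of a projective cover that lifts the identity is invertible \cite[Lemma 3.4]{Kr}. The simplification comes from reading this off directly from the definition of minimality. As in \cite{FN}, the theorem of Nagel and R\"omer is quoted in the noetherian case, only to provide some resolution by free modules of finite rank.

We also treat the second main result of \cite{FN}, which gives width-wise minimal flat resolutions of squarefree strongly stable and Ferrers $\OI$-ideals (see Theorem \ref{thm:ideals}). The original proof orients the complexes of boxes of Nagel and Reiner \cite{NRe}, defines an action of $\OI$ on their cells, and checks that it commutes with the differentials. We use instead the familiar fact that a linear resolution can be constructed without making choices; for background on linear resolutions see \cite{EG}. The $\OI$-structure is then automatic. Cellular resolutions enter only at the end, to identify the outcome with the complex of boxes.

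Section \ref{sec:prelim} contains our conventions. Minimal free resolutions are treated in Section \ref{sec:min}, and width-wise minimal flat resolutions in Section \ref{sec:linear}. These two sections are independent.

\section{Preliminaries}\label{sec:prelim}

Our terminology follows \cite{FN, NR}. Let $k$ be a field. The category $\OI$ has objects $[w]=\{1,\dots,w\}$ for $w\geqslant 0$, and its morphisms are the strictly increasing maps. So a morphism $[v]\to[w]$ exists only if $v\leqslant w$, and for $v=w$ it is the identity.

\begin{defn}
In this paper, a \emph{graded $\OI$-algebra} is a functor $\A$ from $\OI$ to commutative, nonnegatively graded $k$-algebras whose degree zero part is $k$. It is \emph{polynomial} if there are integers $v_1,\dots,v_c\geqslant 0$ such that
\[
\A(w)=k\bigl[x_{j,\pi} \mid 1\leqslant j\leqslant c,\ \pi\colon [v_j]\to[w]\bigr],
\]
where the variables have positive degree and a morphism $\eps$ sends $x_{j,\pi}$ to $x_{j,\eps\pi}$. It is \emph{standard-graded} if all variables have degree one.

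An \emph{$\A$-module} is a functor $\M$ from $\OI$ to graded vector spaces, with a graded $\A(w)$-module structure on each $\M(w)$, such that $\eps(ax)=\eps(a)\eps(x)$. Elements of $\M(w)$ have \emph{width} $w$. A \emph{map} of $\A$-modules is a natural transformation that is $\A(w)$-linear in each width $w$.
\end{defn}

From now on $\A$ is a graded $\OI$-algebra. All modules are graded, all maps preserve degrees, and all elements are homogeneous. Kernels, images and tensor products are formed width by width. We write $[\M]_j$ for the degree $j$ part of $\M$, and define the shift $\M[t]$ by $[\M[t]]_j=[\M]_{j+t}$.

\begin{defn}
An $\A$-module $\bF$ is \emph{free of rank $n$}, with \emph{basis} $f_1,\dots,f_n$ of widths $w_1,\dots,w_n$, if for each $w$ every $x\in\bF(w)$ has a unique expression
\begin{equation}\label{eq:expand}
x=\sum_{j=1}^n\ \sum_{\eps\colon [w_j]\to[w]} a_{j,\eps}\,\eps(f_j),
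\qquad a_{j,\eps}\in\A(w).
\end{equation}
\end{defn}

Free modules, including the terms of free resolutions, have finite rank throughout. A map out of $\bF$ is given by choosing, for each $f_j$, any image of the same width and degree. In particular, such a map lifts along any surjection onto its target.

The algebra $\A$ is \emph{noetherian} if its ideals are finitely generated. We quote the following finiteness theorem.

\begin{thm}[{\cite[Proposition 4.8 and Theorem 6.15]{NR}}]\label{thm:NR}
Over a noetherian polynomial $\OI$-algebra, every submodule of a finitely generated module is finitely generated.
\end{thm}

\section{Minimality via Weights}\label{sec:min}

We first restate \cite[Definition 3.1]{FN}.

\begin{defn}
An element $x$ of a free module is \emph{small} if none of the coefficients $a_{j,\id}$ in \eqref{eq:expand} is a unit. A map of free modules is \emph{minimal} if it sends each basis element to a small element. A free resolution is \emph{minimal} if all maps between its free modules are minimal.
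\end{defn}

Define the \emph{weight} of an element $x$ of width $w$ to be $|x|=w+\deg x$. Maps preserve weights.

\begin{example}
Let $\bF$ and $\bG$ be free on single elements $f$ and $g$ of degree zero and of widths $3$ and $2$. For distinct $\eps,\eta\colon[2]\to[3]$, the map $f\mapsto\eps(g)-\eta(g)$ is minimal, although its coefficients are units (compare \cite[Example 3.3]{FN}). The degree does not drop from $f$ to $g$, but the weight does.
\end{example}

\begin{lem}\label{lem:weight}
\leavevmode
\begin{enumerate}
\item[(i)] An element $x$ of a free module lies in the submodule generated by the basis elements of weight at most $|x|$. It is small if and only if those of weight less than $|x|$ suffice.
\item[(ii)] Every element in the image of a minimal map is small.
\item[(iii)] A minimal endomorphism $\nu$ of a free module is nilpotent.
\end{enumerate}
\end{lem}

\begin{proof}
For a nonzero term of \eqref{eq:expand} we have
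\[
|x|-|f_j|=(w-w_j)+\deg a_{j,\eps}.
\]
Both summands are nonnegative, and both vanish exactly when $\eps=\id$ and $a_{j,\eps}$ is a unit. This proves (i). Hence a minimal map sends each basis element into the submodule generated by the basis elements of smaller weight. Together with (i), this gives (ii). For (iii), order the basis by increasing weight. Then $\nu(f_j)$ lies in the submodule generated by $f_1,\dots,f_{j-1}$, and so $\nu^n=0$.
\end{proof}

\begin{defn}
A \emph{cover} of a module $\bN$ is a surjection $\bF\to\bN$ from a free module whose kernel contains only small elements.
\end{defn}

Every finitely generated module has a cover: send a basis bijectively onto a generating set of least cardinality. Indeed, if a relation \eqref{eq:expand} had a unit coefficient $a_{j,\id}$, then $w_j=w$ and no other term would involve $f_j$, so the $j$-th generator would be redundant. By Lemma \ref{lem:weight}(ii) and exactness, a free resolution
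\[
\cdots\xrightarrow{\partial_2}\bF_1\xrightarrow{\partial_1}\bF_0\xrightarrow{\partial_0}\M\to0
\]
is minimal if and only if every $\bF_i\to\im\partial_i$ is a cover.

The key step is that splittings lift to covers.

\begin{lem}\label{lem:lift}
Let $p\colon\bF\to\bN$ be a cover, and let $q\colon\bG\to\bZ$ be a surjection with $\bG$ free. Suppose that $\sigma\colon\bN\to\bZ$ and $\rho\colon\bZ\to\bN$ satisfy $\rho\sigma=1$. Then there are maps $s\colon\bF\to\bG$ and $r\colon\bG\to\bF$ with
\[
qs=\sigma p,\qquad pr=\rho q,\qquad rs=1.
\]
If in addition $q$ is a cover and $\sigma\rho=1$, then $sr=1$.
\end{lem}

\begin{proof}
Choose any lifts $s\colon\bF\to\bG$ and $t\colon\bG\to\bF$ with $qs=\sigma p$ and $pt=\rho q$, and put $\nu=1-ts$. Then $p\nu=p-\rho\sigma p=0$. As $p$ is a cover, $\nu$ is minimal, so $\nu^n=0$ for some $n\geqslant1$. Set
\[
r=(1+\nu+\dots+\nu^{n-1})\,t.
\]
Then $pr=pt=\rho q$ and $rs=1-\nu^n=1$.

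Under the additional hypotheses, $q(1-sr)=q-\sigma\rho q=0$, so $1-sr$ is nilpotent for the same reason. It is also idempotent, and hence zero.
\end{proof}

Repeating this step proves the theorem of Fieldsteel and Nagel. Its first two parts do not require $\A$ to be polynomial or noetherian.

\begin{thm}[{\cite[Theorem 3.10]{FN}}]\label{thm:main}
Let $\M$ be a finitely generated graded module over a graded $\OI$-algebra $\A$.
\begin{enumerate}
\item[(i)] Every graded resolution $\bG_\bullet$ of $\M$ by free modules of finite rank has a direct summand that is a minimal free resolution of $\M$.
\item[(ii)] Up to isomorphism, $\M$ has at most one graded minimal free resolution.
\item[(iii)] If $\A$ is a noetherian polynomial $\OI$-algebra, then $\M$ has a graded minimal free resolution.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Break $\bG_\bullet$ into exact sequences $0\to\bZ_{i+1}\to\bG_i\xrightarrow{q_i}\bZ_i\to0$ with $\bZ_0=\M$. We construct modules $\bN_i$ and maps
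\[
\bN_i\xrightarrow{\sigma_i}\bZ_i\xrightarrow{\rho_i}\bN_i
\qquad\text{with}\qquad\rho_i\sigma_i=1,
\]
starting from $\bN_0=\M$ and $\sigma_0=\rho_0=1$. Suppose that stage $i$ has been reached. Since $\bN_i$ is a quotient of $\bG_i$, it has a cover $p_i\colon\bF_i\to\bN_i$. Lemma \ref{lem:lift} lifts $\sigma_i$ and $\rho_i$ to maps $s_i$ and $r_i$ with $r_is_i=1$. Being lifts, they restrict to maps $\sigma_{i+1}$ and $\rho_{i+1}$ between $\bN_{i+1}:=\ker p_i$ and $\bZ_{i+1}=\ker q_i$. This gives stage $i+1$.

The maps $\bF_i\to\bN_i\subseteq\bF_{i-1}$ form a minimal free resolution of $\M$. By construction, $s$ and $r$ are chain maps over the identity of $\M$, and $rs=1$. Thus $\bG_\bullet=s(\bF_\bullet)\oplus\ker r$.

(ii) Let $\bF_\bullet$ and $\bG_\bullet$ both be minimal. The covers $p_i$ above were arbitrary, so we may use those of $\bF_\bullet$. Now the $q_i$ are covers too, and the last assertion of Lemma \ref{lem:lift} gives $s_ir_i=1$ by induction on $i$. Hence $s$ is an isomorphism.

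(iii) By Theorem \ref{thm:NR}, the kernel of a cover is finitely generated, so it has a cover in turn. Start with a cover of $\M$ and iterate.
\end{proof}

The description of minimality by ranks in \cite[Lemma 3.8]{FN} is now a consequence of the theorem.

\begin{cor}
A free resolution of $\M$ is minimal if and only if, in each homological degree, it has the least rank among all free resolutions of $\M$.
\end{cor}

\begin{proof}
For a free module $\bF$, let $\overline{\bF}$ be the quotient of the vector space $\bigoplus_w\bF(w)$ by the span of the small elements. By \eqref{eq:expand}, the basis of $\bF$ gives a $k$-basis of $\overline{\bF}$. By Lemma \ref{lem:weight}(i), every map $\varphi$ of free modules preserves small elements. It therefore induces a linear map $\overline{\varphi}$, which vanishes exactly when $\varphi$ is minimal.

Let $\bG_\bullet$ be any free resolution of $\M$, and let $s\colon\bF_\bullet\to\bG_\bullet$ be a split inclusion of the unique minimal one. Then $\overline{s}$ is injective, so $\rank\bF_i\leqslant\rank\bG_i$. If equality holds for all $i$, then $\overline{s}$ is an isomorphism of complexes. In that case $\overline{\bG}_\bullet$ has zero differential, and $\bG_\bullet$ is minimal.
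\end{proof}

\section{Constructing linear resolutions}\label{sec:linear}

In this section $\A$ is a standard-graded polynomial $\OI$-algebra.

\begin{defn}
An $\A$-module $\bL$ is \emph{flat} if ${-}\otimes_{\A}\bL$ is exact. A resolution $\bL_\bullet$ of $\M$ by flat modules is \emph{width-wise minimal} if $\bL_\bullet(w)$ is a minimal free resolution of the $\A(w)$-module $\M(w)$ for every $w$.

A graded free resolution over $\A(w)$ is \emph{$d$-linear} if its $i$-th term is generated in degree $d+i$ for all $i$. We call a module \emph{$d$-linear} if it has such a resolution. This includes the zero module.
\end{defn}

A $d$-linear resolution is minimal because the entries of its matrices are linear forms.

\begin{prop}\label{prop:linear}
Let $\M$ be an $\A$-module such that every $\M(w)$ is $d$-linear. Put $\bN_0=\M$, and define $\A$-modules
\[
\bL_i=\A\otimes_k[\bN_i]_{d+i},\qquad
\bN_{i+1}=\ker(\bL_i\to\bN_i),
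\]
where the map is multiplication. Then $\bL_\bullet$ is a width-wise minimal flat resolution of $\M$, and $\bL_\bullet(w)$ is isomorphic to every $d$-linear resolution of $\M(w)$. If $\A$ is noetherian and $\M$ is finitely generated, then every $\bL_i$ is finitely generated.
\end{prop}

\begin{proof}
Let $E_\bullet$ be a $d$-linear resolution of $\M(w)$. Since $[E_1]_d=0$, the augmentation identifies $[E_0]_d$ with $[\M(w)]_d$. As $E_0=\A(w)\otimes_k[E_0]_d$, the map $E_0\to\M(w)$ is thereby identified with $\bL_0(w)\to\M(w)$. The rest of $E_\bullet$ becomes a $(d+1)$-linear resolution of $\bN_1(w)$. Repeating the argument gives $E_\bullet\cong\bL_\bullet(w)$. Each $\bL_i$ is flat, because ${-}\otimes_{\A}(\A\otimes_k\bV)={-}\otimes_k\bV$ is exact for any functor $\bV$ from $\OI$ to vector spaces.

For the last claim, suppose that $\bN_i$ has a finite generating set. Since $\bN_i$ vanishes below degree $d+i$, the elements $1\otimes g$, for the generators $g$ of degree $d+i$, generate $\bL_i$. Then $\bN_{i+1}$ is finitely generated by Theorem \ref{thm:NR}.
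\end{proof}

We apply this to two classes of ideals at once, named as in \cite[Definition 4.5]{FN}.

\begin{defn}\label{def:ideals}
Fix $d\geqslant1$. Let $\mathcal P_w$ be the set of tuples $a=(a_1<\dots<a_d)$ in $[w]$, ordered componentwise. An \emph{order ideal} is a nonempty downward closed subset. Consider either of the following settings, with $\OI$ acting on the index $t$:
\begin{enumerate}
\item[(a)] $\A(w)=k[x_t\mid t\in[w]]$, and $y_{j,t}=x_t$;
\item[(b)] $\A(w)=k[x_{j,t}\mid j\in[d],\ t\in[w]]$, and $y_{j,t}=x_{j,t}$.
\end{enumerate}
Put $m_a=y_{1,a_1}\cdots y_{d,a_d}$. For an order ideal $D\subseteq\mathcal P_w$, the ideal $I_D=(m_a\mid a\in D)$ of $\A(w)$ is called \emph{squarefree strongly stable} in case (a) and a \emph{Ferrers ideal} in case (b).
\end{defn}

The next two facts are known, and we include their proofs for completeness. For the first, see \cite[Corollary 3.4]{LR} and \cite[Lemma 4.8]{FN}. The second goes back to \cite{AHH} in case (a) and to \cite{NRe} in case (b). We prove it by the method of linear quotients of Herzog and Takayama \cite{HT}, using the horseshoe lemma as in \cite{LW}.

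\begin{lem}\label{lem:order}
If $D\subseteq\mathcal P_{w_0}$ is an order ideal and $w\geqslant w_0$, then
\[
D_w=\{\eps(a)\mid a\in D,\ \eps\colon[w_0]\to[w]\}
\]
is an order ideal in $\mathcal P_w$.
\end{lem}

\begin{proof}
One can pass from a tuple to any smaller one within $\mathcal P_w$ by repeatedly lowering the first differing entry by one. So let $b=\eps(a)$ with $a\in D$, and suppose that $b_j-1$ is positive and not an entry of $b$. We must show that lowering $b_j$ by one gives an element of $D_w$. If $b_j-1\notin\im\eps$, keep $a$ and lower the value $\eps(a_j)$ by one. Otherwise $b_j-1=\eps(a_j-1)$, and $a_j-1$ is not an entry of $a$. In this case keep $\eps$ and lower $a_j$ by one, which stays in $D$.
\end{proof}

\begin{lem}\label{lem:quotients}
For every order ideal $D\subseteq\mathcal P_w$, the ideal $I_D$ is $d$-linear.
\end{lem}

\begin{proof}
For $a\in D$, let $J_a$ be generated by the $m_b$ for which $b\in D$ precedes $a$ lexicographically. Given such a $b$, let $j$ be the first position where it differs from $a$. Then $a_{j-1}<b_j<a_j$, where $a_0=0$. Hence the variable $y=y_{j,b_j}$ divides $m_b/\gcd(m_b,m_a)$. Replacing $a_j$ by $b_j$ in $a$ gives a tuple $c\in D$ that precedes $a$, and $m_c$ divides $y\,m_a$. Thus $y\in J_a:m_a$. Since the monomials $m_b/\gcd(m_b,m_a)$ generate $J_a:m_a$, this ideal is generated by a (possibly empty) set of variables.

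Adding the generators in lexicographic order therefore filters $I_D$ with quotients
\[
\bigl(\A(w)/(J_a:m_a)\bigr)[-d],
\]
and each of these has a $d$-linear Koszul resolution. By the horseshoe lemma, an extension of $d$-linear modules is $d$-linear.
\end{proof}

For the final identification we recall \cite[Theorem 3.13]{NRe}. The \emph{complex of boxes} of an order ideal $D$ has one cell, a product of simplices, for each nonempty subset of $D$ of the form $S_1\times\dots\times S_d$. Nagel and Reiner show that, when each vertex $a$ is labeled by $m_a$, it supports a $d$-linear free resolution of $I_D$ in both cases (a) and (b).

\begin{thm}[{\cite[Theorems 4.10 and 4.13]{FN}}]\label{thm:ideals}
In either setting of Definition \ref{def:ideals}, let $D\subseteq\mathcal P_{w_0}$ be an order ideal, and let $\Ib\subseteq\A$ be the ideal generated in width $w_0$ by $I_D$. Then $\Ib(w)$ is squarefree strongly stable, respectively Ferrers, for all $w\geqslant w_0$. Moreover, $\A/\Ib$ has a graded width-wise minimal flat resolution
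\[
\cdots\to\B_i[-d-i+1]\to\cdots\to\B_1[-d]\to\A\to\A/\Ib\to0,
\]
where each $\B_i$ is finitely generated in degree zero. In each width $w\geqslant w_0$ it is isomorphic to the complex-of-boxes resolution of $\A(w)/\Ib(w)$.
\end{thm}

\begin{proof}
We have $\Ib(w)=0$ for $w<w_0$. Since $\eps(m_a)=m_{\eps(a)}$, we have $\Ib(w)=I_{D_w}$ for $w\geqslant w_0$. Lemma \ref{lem:order} gives the first claim, and Lemma \ref{lem:quotients} shows that every $\Ib(w)$ is $d$-linear. Apply Proposition \ref{prop:linear} to $\Ib$, put $\B_i=\bL_{i-1}[d+i-1]$, and splice with $0\to\Ib\to\A\to\A/\Ib\to0$. The result is still minimal in each width because $d\geqslant1$. The last claim holds because $\bL_\bullet(w)$ is isomorphic to every $d$-linear resolution of $\Ib(w)$.
\end{proof}

\begin{rk}
The construction in Proposition \ref{prop:linear} uses nothing about the category $\OI$, so it works equally well for $\FI$-modules. For example, let $\Ib$ be the $\FI$-ideal generated in width $d$ by $x_1\cdots x_d$. By Lemma \ref{lem:quotients} with $D=\mathcal P_w$, it has a width-wise minimal resolution by flat $\FI$-modules. It is not free, since $\Ib(w)$ is not principal for $w>d$. The introduction of \cite{FN} notes that its authors knew of no such example.
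\end{rk}

\end{document}
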